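\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\HUR}{\mathrm{HUR}^m_{d,G,\tau}(\mathbb P^1)}
\newcommand{\tG}{\widetilde G}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Cancellation in factorization semigroups]
{Cancellation in factorization semigroups and components of Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kulikov's theorem, a form of the
Conway--Parker theorem, on the number of irreducible components of the
Hurwitz space of marked coverings of $\mathbb P^1$ with Galois group $G$
and many local monodromies in prescribed conjugacy classes. The proof
compares the two ends of a word and then writes down the inverse of the
lifting invariant. It also shows that ``many'' can be taken to mean
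``more than $2|G|$''.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a degree $d$ covering $f:X\to\mathbb P^1$ by a smooth connected
complex projective curve, unramified over a base point $z_0$. It is
\emph{marked} if the points of $f^{-1}(z_0)$ are numbered. A standard
system of loops around the branch points then gives permutations
$g_1,\dots,g_b\in\Sigma_d$ with product $1$, the \emph{local
monodromies}. The transitive subgroup $G\subset\Sigma_d$ that they
generate is the Galois group of the covering.

Fix this subgroup $G$ and a union $O=C_1\sqcup\dots\sqcup C_m$ of
non-trivial conjugacy classes of $G$. Following \cite{Ku}, we call
$(G,O)$ an \emph{equipped group}. For $\tau=(\tau_1,\dots,\tau_m)$, let
$\HUR$ be the Hurwitz space of marked coverings with Galois group $G$
that have $\tau_i$ local monodromies in $C_i$ for each $i$, and no
others.

For $G=\Sigma_d$ and the class of transpositions, this space is
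irreducible whenever it is non-empty, by the theorem of Clebsch and
Hurwitz \cite{Cl,H}. In general it has several components. Kulikov
\cite{Ku} introduced the \emph{ambiguity index} $a_{(G,O)}$ (see
subsection~\ref{amb}) and proved that it counts them when the $\tau_i$
are large. We prove his main result \cite[Theorem~1]{Ku} in the
following form, in which both of its constants $T$ and $T_1$ equal
$2|G|+1$.

\begin{thm}\label{main}
Let $(G,O)$, $O=C_1\sqcup\dots\sqcup C_m$, be an equipped finite group
such that $O$ generates $G$.
\begin{itemize}
\item[$(i)$] If $\tau_i>2|G|$ for $i=1,\dots,m$, then $\HUR$ either is
empty or has exactly $a_{(G,O)}$ irreducible components.
\item[$(ii)$] If $O_1=C_1\sqcup\dots\sqcup C_k$ generates $G$ for some
$k<m$, and $\tau_i>2|G|$ for $i=1,\dots,k$, then $\HUR$ has at most
$a_{(G,O_1)}$ irreducible components.
\end{itemize}
\end{thm}

Statement $(i)$, with an unspecified constant, goes back to Conway and
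Parker. An important special case was published by Fried and V\"olklein
\cite[Appendix]{FV}. Besides \cite{Ku}, the general case is proved by
Ellenberg, Venkatesh and Westerland \cite[Theorem~7.6.1]{EVW} and by Wood
\cite[Theorem~3.1]{W}. Related results are in \cite{KK,L}, and
$a_{(G,O)}$ is expressed through the Schur multiplier in \cite{BK}.

The difficulty is to show that a certain invariant of factorizations, the
lifting invariant, is injective. Earlier proofs reach this indirectly. In
\cite{Ku}, van Kampen diagrams are used to show that two factorizations
with the same invariant become equal after multiplication by a third one,
whose length is not estimated. The argument of \cite{EVW,W}, the shortest
earlier one known to us, shows that the stabilization maps between finite
sets of braid orbits are surjective. It concludes that they are bijective
from some point on, and then identifies the limit by means of a group of
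fractions.

Here the inverse maps are written down, starting from one observation.
\emph{A long word can be shortened at its left end or at its right end,
the two results agree, and a Hurwitz move cannot touch both ends.} So
shortening is well defined on braid orbits (Proposition~\ref{cancel}).
The inverse of the lifting invariant is then given by the single formula
\eqref{inverse}, and the same cancellation gives statement $(ii)$. No
eventual stabilization, passage to a limit or group of fractions is
needed, and neither are the diagrams and $C$-graphs of \cite{Ku}.

Several ingredients are not new. Lemmas \ref{central} and \ref{pigeon}
come from the Conway--Parker argument (see \cite{FV} and
\cite[Lemmas 1 and 3]{Ku}). The substitution in the proof of
Theorem~\ref{lift} is an elementary form of the inversion of a central
element in \cite{EVW,W}. The reduction of $(ii)$ to $(i)$ follows the
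plan of \cite[Proposition~4]{Ku}. Left and right stabilization are also
used together by Ma \cite{M} for higher homology; there the stable range
for components is an input. To our knowledge, the argument for
Proposition~\ref{cancel} and the bound $2|G|$ are new.\footnote{The
constant displayed in the proof of \cite[Theorem~5]{Ku} is written in
terms of the diameter of a graph. That proof, however, relies on
\cite[Theorem~3]{Ku}, whose exponent $e_\Gamma$ is not bounded there.}

Section 1 contains the definitions and the classical translation of the
problem into algebra, which is the only result we use without proof.
Cancellation is proved in section 2, and Theorem~\ref{main} in section 3.

\section{Semigroups and groups of factorizations}

\subsection{Words and moves}
Throughout, $G$ is finite and $O$ generates $G$. We write $g^h=h^{-1}gh$
and denote the order of $g$ by $n(g)$. Since $1\notin O$, we have
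$n(g)\geq2$ for $g\in O$.

The \emph{factorization semigroup} $S=S(G,O)$ consists of the words in
the letters $x_g$, $g\in O$, including the empty word, modulo the
relations
\begin{equation}\label{rel}
x_gx_h=x_hx_{g^h},\qquad g,h\in O.
\end{equation}
A \emph{move} is one application of \eqref{rel}, in either direction, to
two adjacent letters. Thus two neighbours can be interchanged so that
whichever one we choose stays unchanged, while the other is conjugated.

For a word $w=x_{g_1}\cdots x_{g_b}$, the following data are preserved by
moves:
\begin{itemize}
\item the \emph{product} $\alpha(w)=g_1\cdots g_b\in G$;
\item the \emph{type} $\tau(w)\in\mathbb Z^m$, whose $i$th coordinate is
the number of letters from $C_i$;
\item the subgroup $G_w=\langle g_1,\dots,g_b\rangle$.
\end{itemize}
We call $w$ \emph{generating} if $G_w=G$. In that case every element of
$G$ is a product of the $g_j$, without inverses, because $G$ is finite.
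Let $S^G(\tau)$ be the set of generating elements of $S$ of type $\tau$.

The Hurwitz space is an unramified covering of the space of
configurations of branch points in $\mathbb P^1\setminus\{z_0\}$. Its
fibre is the set of possible tuples of local monodromies, and the braid
group acts on the fibre by moves. This gives the following classical
description.

\begin{claim}[{see \cite{F}, \cite[\S3]{Ku1}, \cite[\S1.2]{D}}]
\label{dict}
The irreducible components of $\HUR$ correspond bijectively to the
elements $s\in S^G(\tau)$ with $\alpha(s)=1$.
\end{claim}

\begin{lem}\label{central}
Let $g\in O$ and $n=n(g)$. Then $x_g^n$ is central in $S$. If $s\in S$ is
generating and $h$ is conjugate to $g$, then $x_g^ns=x_h^ns$.
\end{lem}

\begin{proof}
For every $f\in O$ we have $x_fx_g^n=x_g^nx_{f^{g^n}}=x_g^nx_f$, which
proves the first assertion. If $s=ux_fv$, then
\[
x_g^ns=ux_g^nx_fv=ux_fx_{g^f}^nv=x_{g^f}^ns .
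\]
So $g$ may be conjugated by any letter of $s$. Repeating this, we may
conjugate it by any element of $G_s=G$.
\end{proof}

\subsection{The ambiguity index}\label{amb}
Let $\tG$ be the group with generators $y_g$, $g\in O$, and relations
$y_gy_h=y_hy_{g^h}$. It is the $C$-group attached to $(G,O)$ in
\cite{Ku}. There are homomorphisms
\[
\lambda:S\to\tG,\quad x_g\mapsto y_g,\qquad\text{and}\qquad
\beta:\tG\to G,\quad y_g\mapsto g,
\]
with $\beta\lambda=\alpha$. The element $\lambda(s)$ is the \emph{lifting
invariant} of $s$. The \emph{ambiguity index} $a_{(G,O)}$ is the order of
the group $K=\ker\beta\cap[\tG,\tG]$.

Abelianizing the relations of $\tG$ merely identifies $y_g$ with $y_{g'}$
for conjugate $g$ and $g'$. Hence the type defines a homomorphism
$\tG\to\mathbb Z^m$ with kernel $[\tG,\tG]$. Denote by $\tG(\tau)$ the
set of elements of type $\tau$. Every non-empty fibre of
$\beta:\tG(\tau)\to G$ is then a coset of $K$.

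\section{Cancellation in factorization semigroups}

\subsection{Reductions of long words}
Fix one of the classes $C_i$, and let $n$ be the order of its elements.
Call a word \emph{long} if it has more than $|G|$ letters from $C_i$.
Call a word $u'$ a \emph{reduction} of a word $u$ if $G_{u'}=G_u$ and
$u=x_h^nu'$ in $S$ for some $h\in C_i$.

\begin{lem}\label{pigeon}
Every long word has a reduction.
\end{lem}

\begin{proof}
The centralizer of an element of $C_i$ has order at least $n$, so
$n|C_i|\leq|G|$. Hence a long word $u$ contains $n+1$ copies of some
letter $x_h$, $h\in C_i$. Moving them unchanged to the left gives
$u=x_h^{n+1}u''$ in $S$. Take $u'=x_hu''$.
\end{proof}

\subsection{The two ends of a word}
We keep this notation and write $e_i$ for the $i$th basis vector of
$\mathbb Z^m$.

\begin{prop}\label{cancel}
If $g\in C_i$ and $\tau_i>2|G|$, then multiplication by $x_g^n$ is a
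bijection $S^G(\tau)\to S^G(\tau+ne_i)$.
\end{prop}

\begin{proof}
Let $w$ be a generating word of type $\tau+ne_i$. It has at least
$2|G|+3$ letters from $C_i$. So, as a word, $w=uzv$, where $u$ is its
shortest long prefix, $v$ is its shortest long suffix, and $z$ is not
empty. Take any reductions $u'$ of $u$ and $v'$ of $v$. The word $u'zv'$
is generating, so Lemma~\ref{central} gives
\begin{equation}\label{ends}
u'zv=x_g^n\,u'zv'=uzv'\qquad\text{in }S.
\end{equation}
Denote this element of $S^G(\tau)$ by $\rho(w)$. The right side of
\eqref{ends} does not involve $u'$, and the left side does not involve
$v'$. Hence $\rho(w)$ depends on neither choice.

Apply a move to $w$. As $z$ is not empty, the move does not touch both
$u$ and $v$. If it misses $u$, then $u$ is still the shortest long
prefix, and the value of $zv$ in $S$ is unchanged; so $\rho(w)=u'zv$ is
unchanged. If it misses $v$, the same argument applies to
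$\rho(w)=uzv'$. Therefore $\rho$ is a well-defined map
$S^G(\tau+ne_i)\to S^G(\tau)$.

By Lemma~\ref{central}, $x_g^n\rho(w)=x_g^nuzv'=uzv=w$. Conversely, let
$s$ be a generating word of type $\tau$. Since $s$ is long, the shortest
long suffix $v$ of $x_g^ns$ lies in $s$, say $s=pv$. By
Lemma~\ref{central} again, $\rho(x_g^ns)=x_g^npv'=pv=s$. Thus $\rho$ is
inverse to multiplication by $x_g^n$.
\end{proof}

Applying the proposition to one factor at a time, we obtain

\begin{cor}\label{divide}
Let $c$ be a product of elements $x_g^{n(g)}$, and let $\tau_i>2|G|$ for
every class $C_i$ that occurs in $c$. Then multiplication by $c^r$ is a
bijection $S^G(\tau)\to S^G(\tau+r\tau(c))$ for every $r\geq0$.
\end{cor}

\section{Factorizations with many factors}

\subsection{The case when all classes occur often}\label{all}
Put $c=\prod_{g\in O}x_g^{n(g)}$. This element is central and generating.
For $g\in O$, let $c_g$ be the same product with one letter $x_g$
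omitted. By Lemma~\ref{central},
\begin{equation}\label{cg}
x_gc_g=c_gx_g=c .
\end{equation}

\begin{thm}\label{lift}
If $\tau_i>2|G|$ for all $i$, then $\lambda:S^G(\tau)\to\tG(\tau)$ is a
bijection.
\end{thm}

\begin{proof}
Let $W$ be a word in the letters $y_g^{\pm1}$ representing an element of
$\tG(\tau)$, and let $r$ be the number of its letters with exponent $-1$.
Define $W^+\in S$ by substituting $x_g$ for $y_g$ and $c_g$ for
$y_g^{-1}$. The element $\lambda(c)$ is central in $\tG$, so \eqref{cg}
gives $\lambda(W^+)=\lambda(c)^rW$. In particular, $cW^+$ is a generating
element of type $\tau+(r+1)\tau(c)$. By Corollary~\ref{divide}, there is
a unique $\nu(W)\in S^G(\tau)$ with
\begin{equation}\label{inverse}
c^{\,r+1}\,\nu(W)=c\,W^+ .
\end{equation}

Two words representing the same element of $\tG$ are connected by steps
of two kinds and their inverses. The first kind replaces a subword
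$y_gy_h$ by $y_hy_{g^h}$; it changes neither $W^+$ nor $r$. The second
kind inserts $y_gy_g^{-1}$ or $y_g^{-1}y_g$; it multiplies $W^+$ by $c$
and increases $r$ by one. Neither step changes the solution of
\eqref{inverse}. Hence $\nu$ is a well-defined map
$\tG(\tau)\to S^G(\tau)$.

Applying $\lambda$ to \eqref{inverse} gives $\lambda(\nu(W))=W$. Taking
$r=0$ gives $\nu(\lambda(s))=s$ for $s\in S^G(\tau)$.
\end{proof}

The non-empty fibres of $\beta:\tG(\tau)\to G$ are cosets of $K$, so we
obtain

\begin{cor}\label{count}
If $\tau_i>2|G|$ for all $i$, then the number of elements of $S^G(\tau)$
with any given product is $0$ or $a_{(G,O)}$.
\end{cor}

\subsection{The case when generating classes occur often}
Suppose that $O_1=C_1\sqcup\dots\sqcup C_k$ generates $G$. Put
$S_1=S(G,O_1)$ and $\tau'=(\tau_1,\dots,\tau_k)$. Words in the letters of
$O_1$ are also read as elements of $S$. Fix a word $q$ that has $\tau_j$
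letters from $C_j$ for each $j>k$, and no letters from $O_1$.

\begin{thm}\label{tail}
If $\tau_i>2|G|$ for $i\leq k$, then every $s\in S^G(\tau)$ has the form
$s=tq$ with $t\in S_1^G(\tau')$.
\end{thm}

\begin{proof}
Define $c$ and $c_g$ as in subsection~\ref{all}, but with $O_1$ in place
of $O$. Moves can put the classes of the letters in any order. So we may
write $s$ as a word whose letters outside $O_1$, read from left to right,
are conjugate to the corresponding letters of $q$.

For $h\in O$ and $g\in O_1$ we have
\[
x_hc=x_hx_gc_g=x_g\,x_{h^g}\,c_g .
\]
Thus multiplication by the central element $c$ lets us replace any letter
$x_h$ by $x_{h^g}$, while inserting only letters from $O_1$. Since $O_1$
generates $G$, some $c^rs$ is therefore represented by a word whose
letters outside $O_1$ spell $q$. Move these letters unchanged to the
right. We get $c^rs=pq$ with $p\in S_1$. Multiplying once more by $c$, we
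may assume that $p$ is generating.

By Corollary~\ref{divide} for $S_1$, we have $p=c^rt$ with
$t\in S_1^G(\tau')$. Then $c^rs=c^rtq$, where both $s$ and $tq$ lie in
$S^G(\tau)$. Corollary~\ref{divide} for $S$ gives $s=tq$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Claim~\ref{dict}, we must count the elements $s\in S^G(\tau)$ with
$\alpha(s)=1$. Statement $(i)$ follows from Corollary~\ref{count}. In
case $(ii)$, Theorem~\ref{tail} writes each such $s$ as $tq$, where
$t\in S_1^G(\tau')$ and $\alpha(t)=\alpha(q)^{-1}$. By
Corollary~\ref{count} for $(G,O_1)$, there are at most $a_{(G,O_1)}$ such
elements $t$. \qed

\medskip
The number $|G|$ entered only through the inequality $n_i|C_i|\leq|G|$,
where $n_i$ is the order of the elements of $C_i$. Hence the condition
$\tau_i>2|G|$ can everywhere be weakened to $\tau_i>2n_i|C_i|$.

\subsection{Generating functions}
Let $h_\tau$ be the number of elements $s\in S^G(\tau)$ with
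$\alpha(s)=1$, and put
$\chi=\sum_\tau h_\tau t_1^{\tau_1}\cdots t_m^{\tau_m}$. Question~1 of
\cite{Ku} asks whether $\chi$ is always a rational function. Rationality
can be derived from the finite generation of the semigroup of components
(see \cite{Se}). Proposition~\ref{cancel} gives it with a bound on the
degree.

\begin{cor}
The series $\chi\cdot\prod_{i=1}^m(1-t_i^{n_i})$ is a polynomial whose
degree in each $t_i$ is at most $2|G|+n_i$.
\end{cor}

\begin{proof}
The bijection of Proposition~\ref{cancel} preserves products. So
$h_{\tau+n_ie_i}=h_\tau$ whenever $\tau_i>2|G|$, whatever the other
coordinates are. Hence $(1-t_i^{n_i})\chi$ has degree at most $2|G|+n_i$
in $t_i$, and the remaining factors do not involve $t_i$.
\end{proof}

\end{document}
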